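\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\hh}{\tilde h}
\newcommand{\ee}{\tilde\eta}

\title[Motivic Mahowald invariants of quadratic forms]{Motivic Mahowald invariants of quadratic forms over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Quigley computed the motivic Mahowald invariants of $2^i$ and $\eta^i$ over $\CC$. We compute them for all $i$ over every field $F$ of characteristic not two. The invariant of $\eta^i$ always meets Andrews' $w_1$-periodic families. The invariant of $2^i$ meets Adams' $v_1$-periodic families unless $i\in\{4k,4k+1\}$, $k\geq1$, and the level of $F$ does not divide $4k$. In that case it drops by one or two stems. We then determine the invariant of every element of the Grothendieck--Witt and Witt rings of $F$ in terms of its rank and its first nonzero Milnor invariant.

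\section{Introduction}

Lin's Theorem \cite{Lin} identifies the $2$-complete sphere spectrum with the limit of the spectra $\Sigma RP^\infty_{-d-1}$. A nonzero class $\alpha\in\pi_t(S^0)$ first becomes nonzero at some stage $d$ of this tower, and there it lifts to the bottom cell. The set of lifts is the classical Mahowald invariant $M^{cl}(\alpha)\subset\pi_{t+d}(S^0)$. For $i\geq1$ put
\[
D(i)=8k-1,\ 8k+1,\ 8k+2,\ 8k+3\quad\text{for}\quad i=4k,\ 4k+1,\ 4k+2,\ 4k+3 .
\]
Mahowald and Ravenel \cite{MR} showed that $2^i$ first becomes nonzero at stage $D(i)$, and that $M^{cl}(2^i)$ contains the nonzero class $\zeta_i$ of Adams filtration $i$ in that stem. These classes belong to the $v_1$-periodic families of \cite{AdJ}.

In this paper we study the motivic analog over a field $F$ of characteristic not two. Gregersen and Rognes \cite{GR} express the completed motivic sphere as the limit of a tower of stunted lens spectra. Quigley \cite{Q1} introduced the resulting invariant of a class $\alpha\in\pi_{s,w}$. It is a coset
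\[
M(\alpha)\subset\pi_{s+d,\,w+\lceil d/2\rceil},
\]
and we call the integer $d$ the \emph{depth} of $\alpha$. The main theorem of \cite{Q1} says that over $\CC$, $M(2^i)$ contains a lift of $\zeta_i$ and $M(\eta^i)$ contains a member of Andrews' $w_1$-periodic families \cite{And}.

Over other fields the natural replacement for $2$ is the hyperbolic plane $h=2+\rho\eta$. In \cite{Q2}, Quigley computed $M(\eta^i)$ over $\RR$, and $M(h^i)$ over $\RR$ for $i\equiv2,3\bmod4$. In \cite{Q3} he computed $M(h^i)$ for all $i$ in odd characteristic, and for $i\equiv 2,3\bmod 4$ in characteristic zero. This leaves $M(\eta^i)$ over a general field, and $M(h^i)$ for $i\equiv0,1\bmod4$ in characteristic zero, even over $\RR$. Our first theorem settles all cases. In it, $g^k(-)$ is the double of Adams' periodicity operator $P^k(-)$, as in \cite{Q1}.

\begin{thm}\label{main}
Let $F$ be a field of characteristic not two, with Witt ring $W(F)$, and let $i\geq1$.
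\begin{enumerate}
\item The class $\eta^i$ has depth $2D(i)$. The coset $M(\eta^i)$ contains a class detected by $g^{k-1}(h_1^3h_4)$ if $i=4k$, and by $g^k(h_2^j)$ if $i=4k+j$ with $1\le j\le3$.
\item We have $M(2^i)=M(h^i)$. Except in case \textup{(3)}, $h^i$ has depth $D(i)$, and $M(h^i)$ contains a class whose complex realization is $\zeta_i$.
\item If $8k\neq0$ in $W(F)$, then $h^{4k}$ has depth $8k-2$ and $h^{4k+1}$ has depth $8k-1$. Thus
\[
M(h^{4k})\subset\pi_{8k-2,4k-1},\qquad M(h^{4k+1})\subset\pi_{8k-1,4k}.
\]
These cosets are represented by the obstructions to lifting $v_1^{4k}$ and $v_1^{4k+1}$ from $S/h\wedge C\eta$ to $S/h$, in the sense of Proposition \ref{formula}.
\end{enumerate}
\end{thm}

The additive order of $1$ in $W(F)$ is twice the level of $F$, the least number of squares summing to $-1$. The level is infinite or a power of two, and every power of two occurs \cite{Lam}. So case (3) occurs for no $k$ if the level is at most $4$, for every $k\geq1$ if $F$ is formally real, and otherwise exactly when the level does not divide $4k$. The same number $8k$ governs the $\eta$-periodic stems computed by Bachmann and Hopkins \cite{BH}, and we use their Adams operation.

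An example in the introduction of \cite{Q3} places $16\sigma\in\pi_{7,4}$ in $M(h^4)$ over $\RR$. This cannot be right, since the realization of $16\sigma$ would then lie in $M^{cl}(16)$, which does not contain $0$. By Theorem \ref{main}, the invariant lies in $\pi_{6,3}$.

Our second theorem treats all of Morel's groups $\pi_{n,n}$ with $n\geq0$, namely $GW(F)$ and $W(F)\eta^n$. Forms of odd rank in $GW(F)$ have depth $0$. Every other nonzero element can be written
\begin{equation}\label{shape}
\alpha=uh^i+x\eta^j\qquad(i,j\geq1),
\end{equation}
where $u$ is an odd integer, $x\in K^{MW}_{j-n}(F)$ is nonzero in $K^M_{j-n}(F)/2$, and one of the two terms may be absent. The first term records the rank. The second records the first nonzero Milnor invariant of the underlying Witt class.

\begin{thm}\label{forms}
The depth of the class \eqref{shape} is the smaller of the depth of $h^i$ and $2D(j)$, where an absent term is ignored. The coset $M(\alpha)$ contains $uM(h^i)$, $xM(\eta^j)$, or their sum, according as the minimum is attained by the first term, the second, or both.
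\end{thm}

In particular, the depth filtration on $W(F)\eta^n$ is the filtration by powers of the fundamental ideal. The proof also determines the depth of $x\eta^j$ in negative stems. We do not determine the depth of the elements of $K^{MW}_r(F)$, $r>0$, whose image in $K_r^M(F)$ is a nonzero multiple of $2$.

\subsection{Outline}
In Section 2 we define the invariant and a filtered version of motivic homotopy groups. In Section 3 we prove vanishing lines which hold over every field.

In Section 4 we decide when the periodicity class $v_1^{4k}$ exists. It always exists modulo $\rho^3$ for $k=1$, and each squaring gains one power of $\rho$. The Adams operation $\psi^3$ shows that the resulting condition on $F$ is necessary.

In Section 5 we prove Theorem \ref{main}. In Section 6 we prove Theorem \ref{forms}, using Vishik's isotropic localization to build an analog over $F$ of the spectrum $wko$ of \cite{Q1}.

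\section{Definition and background}

\subsection{Background from motivic homotopy theory}\label{back}
Write $S$ for the motivic sphere and $H$ for mod two motivic cohomology. Put $V=S/h$ and $Y=V\wedge C\eta$. We write $\pi_{s,w}X$ for the homotopy of the $(2,\eta)$-completion of $X$, which for connective $X$ is its $H$-nilpotent completion \cite{Man}. The \emph{coweight} of $(s,w)$ is $s-w$.

Before completion, the coweight zero part of $\pi_{**}S$ is $K^{MW}_*(F)$ \cite{Mor}. It is generated by $\eta$ and the symbols $[a]$, with $\rho=[-1]$ and $h\eta=0$. Put $k^M_*=K^M_*(F)/2$, write $\bar x\in k^M_*$ for the image of $x\in K_*^{MW}(F)$, and let $I$ be the fundamental ideal. By the Milnor conjectures \cite{Voe,OVV}, $H_{**}=k^M_*[\tau]$, and $x\eta^j\mapsto\bar x$ defines an isomorphism $I^j/I^{j+1}\cong k^M_j$. Also $\bigcap I^j=0$ \cite{Lam}. These facts give the decomposition \eqref{shape}.

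Let $A_*$ be the dual Steenrod algebra, and put
\[
\bar A_*=A_*/(\tau,k^M_{>0})=\FF[\xi_1,\xi_2,\dots]\otimes E(\tau_0,\tau_1,\dots),\qquad \bar X=H_{**}X/(\tau,k^M_{>0}).
\]
The subalgebra $P_*=\FF[\xi_i]$ is the double of the dual of the classical Steenrod algebra $A_{cl}$. We write $\Ext^{s,f,w}(X)$ for the Adams $E_2$-page in stem $s$, filtration $f$ and weight $w$, and $\Ext_\CC(X)$ for its version over an algebraically closed field. In Sections 2--5, $X$ is always connective, and $H\wedge X$ is a wedge of suspensions of $H$ with finitely many summands in each coweight.

We compare fields as follows. A base change that is an isomorphism on $H_{**}$ is an isomorphism on Adams spectral sequences, and hence on $\pi_{**}X$. This applies to extensions of algebraically closed fields. It applies to passage to the perfection, which also preserves $GW(F)$, so we assume $F$ perfect.

In positive characteristic it further applies to the reduction map from the ring of Witt vectors to $F$ \cite{Gei,Spi}; compare \cite{WO}. This gives maps from $\pi_{**}X$ over $F$ to $\pi_{**}X$ over the fraction field $K$ of the Witt vectors. They preserve products, $\eta$ and $h$, and they lift symbols. The induced map $k^M_*(F)\to k^M_*(K)$ is injective.

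In characteristic zero we pass to $\bar F$, compare with $\CC$ through $\bar{\mathbb Q}$, and take complex points. For every $F$ we thus have a \emph{complex realization} $\pi_{s,w}X\to\pi_sX(\CC)$ which preserves Adams filtration.

\subsection{Definition of the motivic Mahowald invariant}
Let $\gamma=\mathcal O(1)$ on $\PP^\infty$, and let $\gamma^2$ be its tensor square. Put
\[
Z_n=\Th(1-(n+1)\gamma),\qquad U_n=\Th(1-\gamma^2-n\gamma).
\]
Each has one cell $S^{2j,j}$ for every $j\geq-n$. The comodules $\bar Z_n$ and $\bar U_n$ are the doubles of $H_*\Sigma RP^\infty_{-n-1}$ and $H_*RP^\infty_{-n}$.

The zero section of $\gamma$ gives maps $z\colon Z_n\to Z_{n-1}$ and $z\colon U_n\to U_{n-1}$ which collapse the bottom cell. Fiberwise squaring $\gamma\to\gamma^2$ gives $\phi\colon U_n\to Z_n$, which commutes with $z$. On fibers, and in particular on the bottom cell, $\phi$ has degree $h$. It is therefore zero in homology. Define
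\[
X_{2n}=\operatorname{cofib}(\phi\colon U_n\to Z_n),\qquad X_{2n+1}=\operatorname{cofib}(\phi z\colon U_{n+1}\to Z_n).
\]
These form a tower with fiber sequences
\begin{equation}\label{fibers}
\begin{gathered}
S^{-d,-\lceil d/2\rceil}\to X_d\to X_{d-1},\qquad \Sigma^{-2n,-n}V\to X_{2n}\to X_{2n-2},\\
S^{-2n-1,-n-1}\vee S^{-2n,-n}\to X_{2n+1}\to X_{2n-1}.
\end{gathered}
\end{equation}
Since $B\mu_2$ is the complement of the zero section of $\gamma^2$, the Gysin sequence identifies $X_{2N-1}$ with the spectrum $\Sigma^{1,0}\underline L^\infty_{-N}$ of \cite{Q1}. Also $X_d(\CC)\simeq\Sigma RP^\infty_{-d-1}$.

The $0$-skeleton of $Z_n$ is the dual of $\PP^n_+$. Dualizing $\PP^n_+\to S$ gives compatible classes $\iota\in\pi_{0,0}Z_n$, with images $\iota_d\in\pi_{0,0}X_d$. By \cite[Theorem 1.1]{GR}, $\lim X_d\simeq S$ after completion. The $\iota_d$ are nonzero in homology for $d\geq0$, so they represent this equivalence up to a unit, which we normalize to be $1$.

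\begin{defin}
The \emph{depth} of a nonzero class $\alpha\in\pi_{s,w}S$ is the least $d$ with $\alpha\iota_d\neq0$. The \emph{motivic Mahowald invariant} $M(\alpha)$ is the set of lifts of $\alpha\iota_d$ to the bottom cell of $X_d$.
\end{defin}

This is the definition of \cite{Q1}, read one cell at a time.

\subsection{Filtered homotopy groups}
We use a d\'ecalage of the Adams tower, in the spirit of \cite{GIKR}. Let $(-)_{\geq n}$ be truncation in the homotopy $t$-structure; it retains the homotopy groups of coweight at least $n$. Put
\[
\Gamma^nX=\operatorname{Tot}\,(X\wedge H^{\wedge\bullet+1})_{\geq n},\qquad \pi^f_{s,w}X=\pi_{s,w}\Gamma^{s-w+f}X .
\]
This filtered object is complete and lax symmetric monoidal in $X$, and its graded pieces have homotopy groups $\Ext(X)$. It has the following properties.

\smallskip\noindent(F1) For $f\le0$ we have $\pi^f_{s,w}X=\pi_{s,w}X$. There are exact sequences
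\[
\Ext^{s+1,f-1,w}(X)\to\pi^{f+1}_{s,w}X\xrightarrow{\lambda}\pi^f_{s,w}X\to\Ext^{s,f,w}(X)\to\pi^{f+2}_{s-1,w}X,
\]
and the image of $\pi^f_{s,w}X$ in $\pi_{s,w}X$ has Adams filtration at least $f$.

\smallskip\noindent(F2) If $\Ext^{s,f',w}(X)=0$ for all $f'\geq f$, then $\pi^f_{s,w}X=0$. Indeed, for $n=s-w+f$ the groups $\pi_{s,w}(\Gamma^n/\Gamma^{n'})$ vanish and the tower $\pi_{s+1,w}(\Gamma^n/\Gamma^{n'})$ is surjective.

\smallskip\noindent(F3) A cofiber sequence that is short exact in homology splits after smashing with $H$. It therefore gives a long exact sequence of the groups $\pi^f$, whose connecting map raises $f$ by one. For $X\wedge V$ and $X\wedge C\eta$, the connecting maps are multiplication by lifts $\hh\in\pi^1_{0,0}S$ and $\ee\in\pi^1_{1,1}S$ of $h$ and $\eta$.

\smallskip
Since $\Ext^{2,0,1}(S)=0$, the groups $\pi^1_{1,1}S$ and $\pi^2_{1,1}S$ inject into $\pi_{1,1}S$. Hence $\hh\ee=0$. Forms of odd rank act as the identity on $\Ext$, so they act invertibly on every $\pi^f$.

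\section{Vanishing lines}

A tridegree $(s,f,w)$ has coweight $c=s-w$, \emph{excess} $e=2w-s$, and \emph{Chow degree} $q=s+f-2w$. Filtering the cobar complex by degree in $k^M_*$, and then by powers of $\tau$, gives spectral sequences
\begin{equation}\label{bock}
k^M_*\otimes\Ext_\CC(X)\Rightarrow\Ext(X),\qquad \FF[\tau]\otimes\Ext_{\bar A}(\bar X)\Rightarrow\Ext_\CC(X).
\end{equation}
The filtrations are finite in each degree. The differentials lower $c$ by one and preserve $q$.

We compute $\Ext_{\bar A}$ with the May spectral sequence, whose generators are $h_{i,0}=[\tau_{i-1}]$ and $h_{i,j}=[\xi_i^{2^{j-1}}]$ for $i,j\geq1$. The degrees are as follows.
\[
\begin{array}{c|cccc}
 & k^M_r&\tau&h_{i,0}&h_{i,j}\\\hline
f&0&0&1&1\\
c&0&1&2^{i-1}-1&2^{j-1}(2^i-1)-1\\
e&-r&-2&0&1
\end{array}
\]

\begin{lem}\label{van}
\begin{enumerate}
\item Suppose $\bar X$ is filtered by suspensions of $\bar Y$ whose bottom cells have coweight at least $c_0$. Then $\pi^f_{s,w}X=0$ if $s-w<f+c_0$.
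\item For $a\geq3$, the group $\pi^a_{2a,a}Y$ has at most two elements. A nonzero element is detected by $h_{2,0}^a$, and we denote it by $v_1^a$.
\item If $2w-s>s-w$, then $\pi^f_{s,w}C\eta=0$ for all $f$.
\item Every class of negative excess in $\Ext_\CC(V)$ is killed by a power of $h_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The May $E_1$-pages of $\bar V$, $\overline{C\eta}$ and $\bar Y$ are the quotients of $\FF[h_{i,j}]$ by $h_{1,0}$, by $h_{1,1}$, and by both.

For $Y$, every remaining entry of the table has $c\geq f$. With \eqref{bock} and (F2) this proves (1). Equality holds only for $k^M_*$, $h_{2,0}$ and $h_{1,2}=h_2$. The differential $d_1h_{3,0}=h_{1,0}h_{2,1}+h_{2,0}h_{1,2}$ kills all multiples of $h_{2,0}h_{1,2}$ among the monomials in these two classes. The relation $h_2^3=h_1^2h_3$ shows that $h_{1,2}^a$ dies for $a\geq3$. So only $k^M_*\cdot h_{2,0}^a$ contributes when $c=f=a\geq3$, and only $h_{2,0}^a$ itself lies in stem $2a$. Since $\pi^{a+1}_{2a,a}Y=0$, this proves (2).

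Every entry of the table except $h_{1,1}$ has $e\le c$, which proves (3). Finally, $\Ext_{\bar A}(\bar V)$ vanishes in negative excess, so the classes in (4) are divisible by $\tau$. Now use $\tau h_1^4=0$.
\end{proof}

Put $N(j)=8k,\,8k+1,\,8k+2,\,8k+4$ for $j=4k,\,4k+1,\,4k+2,\,4k+3$. We use the following classical results of Adams \cite{AdP}.

\smallskip\noindent(A1) If an $A_{cl}$-module is free over $E(Sq^1)$ and zero below degree $-n$, then its $\Ext$ in filtration $f$ vanishes in stems less than $N(f)-n$.

\smallskip\noindent(A2) In stem $D(i)$, $\Ext_{A_{cl}}(\FF,\FF)$ vanishes above filtration $i$. In filtration $i$ it is one-dimensional, spanned by $P^{k-1}(h_0^3h_3)$ if $i=4k$ and by $P^k(h_1^j)$ if $i=4k+j$, $1\le j\le 3$.

\begin{lem}\label{vanZ}
If $n$ is even and $n<N(j)$, then $\pi^f_{j,j}Z_n=0$ for all $f$.
\end{lem}

\begin{proof}
By \eqref{bock} and the Cartan--Eilenberg spectral sequence of $P_*\subset\bar A_*$, the group $\Ext(Z_n)$ has a filtration whose associated graded is a subquotient of
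\[
k^M_*[\tau,h_{1,0},h_{2,0},\dots]\otimes\Ext_{P}(\bar Z_n).
\]
The first factor has $c\geq0$ and $e\le0$. The second is the classical $\Ext$ of $\Sigma RP^\infty_{-n-1}$, with $c$ the classical stem and $e$ the classical filtration. A contribution to $(s,w)=(j,j)$ therefore needs a classical class of stem at most $0$ and filtration at least $j$. There is none by (A1).
\end{proof}

\section{Periodicity operators}

\subsection{The filtered $\eta$-periodic sphere}
Invert $\ee$ in the filtered commutative ring $\Gamma^*S$ and take sections of weight zero. The result is a filtered $E_\infty$-ring spectrum $\Lambda$ with
\[
\pi_c\Lambda_q=\colim_j\,\pi^{q-c+j}_{c+j,j}S .
\]
By Lemma \ref{van}(3), this colimit stabilizes at a stage that depends only on $c$. Hence $\Lambda$ is complete, and the analog of (F2) holds for $\Lambda$ and for the cofibers $\Lambda/\rho^m$. The group $\pi_c(\gr\Lambda)_q$ is the part of $\Ext(S)[h_1^{-1}]$ of coweight $c$ and Chow degree $q$, taken in weight zero.

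Let $G$ be $\gr\Lambda$ formed over $\bar F$. Guillou and Isaksen \cite{GI} proved that
\[
\pi_*G=\FF[v_1^4,v_2,v_3,\dots],
\]
where $v_1^4$ has $(c,q)=(4,4)$ and $v_n$ has $(c,q)=(2^n-1,1)$. By \eqref{bock}, both $\gr\Lambda$ and $\Lambda$ are connective, with $\pi_1=\pi_2=0$. In particular $\lambda$ is injective on $\pi_0\Lambda$.

We regard $\Lambda$ as a graded $E_\infty$-ring, with $\rho\in\pi_0\Lambda_1$ and $\lambda\in\pi_0\Lambda_{-1}$. Since $\hh\ee=0$ and $h=2+\rho\eta$, we have
\begin{equation}\label{two}
2=-\lambda\rho\quad\text{in }\pi_0\Lambda .
\end{equation}
In $G$ the class $\rho^m$ is zero, and its nullhomotopy is unique because $\pi_1G=0$. This gives a map $\Lambda/\rho^m\to G$. We call the image of a class under this map its \emph{leading term}.

\begin{lem}\label{base}
Over a prime field, $v_1^4$ is the leading term of a class in $\pi_4(\Lambda/\rho^3)_4$.
\end{lem}

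\begin{proof}
Filter the cone of $\rho^3$ on the cobar complex as in \eqref{bock}. This gives a spectral sequence
\[
H_*\big(k^M_*\xrightarrow{\rho^3}k^M_*\big)\otimes\pi_*G\Rightarrow\pi_*(\gr\Lambda/\rho^3),
\]
in which the cokernel of $\rho^3$ has coweight $0$ and the kernel has coweight $1$. The coweight $3$ part is therefore $(k^M_*/\rho^3)\cdot v_2$. Over a prime field $k^M_r/\rho^3=0$ for $r\geq3$, so this part vanishes in Chow degrees $q\geq4$. Thus $v_1^4$ survives to $\pi_4(\gr\Lambda/\rho^3)_4$. The obstruction to lifting it lies in $\pi_3(\Lambda/\rho^3)_5$, which is zero by completeness.
\end{proof}

The next lemma is a version of Browder's formula for the higher Bockstein of a square \cite{Bro}.

\begin{lem}\label{square}
Let $c$ be even and $m\geq1$. If $b$ is the leading term of a class in $\pi_c(\Lambda/\rho^m)_q$, then $b^2$ is the leading term of a class in $\pi_{2c}(\Lambda/\rho^{m+1})_{2q}$.
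\end{lem}

\begin{proof}
By duality, the given class is a module map $\theta\colon C\to\Lambda$. Here $C$ has a cell $x$ in degree $(c,q)$ and a cell $y$ in dimension $c-1$, with $\partial x=\rho^my$. After base change to $G$ the cell $x$ splits off, and it maps to $b$. Let $C'$ be the similar module with $x'$ in degree $(2c,2q)$ and $\partial x'=\rho^{m+1}y'$. The square of $\theta$ is a map $D_2C=(C\otimes_\Lambda C)_{h\Sigma_2}\to\Lambda$. We will precompose it with a map $C'\to D_2C$.

The module $D_2C$ has no cells below dimension $2c-2$, and $\pi_1\Lambda=\pi_2\Lambda=0$. So every map $C'\to D_2C$ defined after base change to $\pi_0\Lambda$ lifts to $\Lambda$, and we may work with chain complexes. Let $e_0,e_1,\dots$ generate the standard resolution for $\Sigma_2=\{1,T\}$, with $\partial e_1=(T-1)e_0$. Since $x$ is even and $y$ is odd,
\begin{align*}
\partial(e_0xx)&=\rho^m(e_0yx+e_0xy),&\partial(e_0xy)&=\rho^me_0yy,\\
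\partial(e_1xy)&=e_0yx-e_0xy-\rho^me_1yy,&\partial(e_1yy)&=-2e_0yy .
\end{align*}
Using \eqref{two}, it follows that
\[
x'\mapsto e_0xx-\rho^me_1xy,\qquad y'\mapsto-\lambda e_0xy+\rho^{m-1}e_1yy
\]
is a chain map.

Over $\pi_0G=\FF$ this map sends $x'$ to $e_0xx$. As $\pi_1G=\pi_2G=0$, the Hurewicz map of $D_2C\otimes_\Lambda G$ is an isomorphism in dimension $2c$. Hence $x'$ maps to the class of $x\otimes x$, and the leading term of the composite is $b^2$.
\end{proof}

\subsection{Existence of $v_1^{4k}$}

\begin{prop}\label{exist}
Let $k\geq1$ and suppose $8k=0$ in $W(F)$. Then $\pi^a_{2a,a}V\to\pi^a_{2a,a}Y$ is surjective for $a=4k$ and $a=4k+1$.
\end{prop}

\begin{proof}
Write $k=2^vk'$ with $k'$ odd. Then $2^{v+3}=0$ in $W(F)$. By \eqref{two} and the injectivity of $\lambda$, we get $\rho^{v+3}=0$ in $\pi_0\Lambda$.

Lemmas \ref{base} and \ref{square}, applied over the prime field, give a class in $\pi_*(\Lambda/\rho^{v+3})$ with leading term $(v_1^4)^{2^v}$. Over $F$ the map $\Lambda\to\Lambda/\rho^{v+3}$ has a retraction. Applying it and taking the $k'$-th power gives $b\in\pi_{4k}\Lambda_{4k}$ with image $v_1^{4k}$ in $\pi_*G$.

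Let $1\in\pi^0_{0,0}V$ be the bottom cell. Since $\hh\ee=0$, there is $v_1\in\pi^1_{2,1}V$ projecting to $\ee$ on the top cell. As $h_0h_1=0$, the module $\Ext_\CC(V)[h_1^{-1}]$ is free over $\Ext_\CC(S)[h_1^{-1}]$ on $1$ and $v_1$. So $b\cdot1$, for $a=4k$, and $b\cdot v_1$, for $a=4k+1$, are elements of
\[
\colim_j\,\pi^{a+j}_{2a+j,a+j}V
\]
with nonzero image in $\Ext_\CC(V)[h_1^{-1}]$.

For $j\geq1$ we have $\pi^{a+j}_{2a+j,a+j}Y=0$ by Lemma \ref{van}(1). Hence all maps in the colimit from $j=0$ onwards are surjective, and our element comes from some $u\in\pi^a_{2a,a}V$.

If $u$ mapped to zero in $\pi^a_{2a,a}Y$, then $u=\ee u'$ with $u'$ of excess $-1$. This contradicts Lemma \ref{van}(4). The proposition now follows from Lemma \ref{van}(2).
\end{proof}

\subsection{The obstruction}
Let $kq$ be very effective Hermitian $K$-theory, with Bott class $\beta\in\pi_{8,4}kq$. We use three facts about it.
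\begin{itemize}
\item Its cohomology is $A//A(1)$ and its complex realization is $ko$ \cite{ARO}.
\item By \cite{IS}, $\Ext_\CC(kq)=\FF[\tau,h_0,h_1,a,b]/(h_0h_1,\tau h_1^3,h_1a,a^2+h_0^2b)$, with $a$ in degree $(4,3,2)$ and $b$ in degree $(8,4,4)$.
\item By \cite[\S3]{BH}, the $2$-localization of $kq$ has a ring endomorphism $\psi^3$ with $\psi^3\beta=9(1+h)^2\beta$.
\end{itemize}

\begin{prop}\label{obstruct}
Let $F$ have characteristic zero and let $k\geq1$. Suppose the complex realization of some $\mu\in\pi_{8k+1,4k+1}S$ is nonzero in $\pi_{8k+1}ko$. Then $8k=0$ in $W(F)$.
\end{prop}

\begin{proof}
The monomials of positive excess in $\Ext_\CC(kq)$ are the $h_1^jb^l$ with $j\geq1$. Their coweights are divisible by $4$. The bidegree $(8k+2,4k+2)$ has excess $2$. The two adjacent stems of the same weight have positive excess and odd coweight, so they contain nothing. Hence no differential of \eqref{bock} or of the Adams spectral sequence enters or leaves this bidegree. The group $\Pi=\pi_{8k+2,4k+2}kq$ thus has Adams filtration quotients $k^M_r\cdot h_1^{r+2}b^k$ for $r\geq0$.

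Both $\eta^2\beta^k$ and the image $\mu'$ of $\eta\mu$ have nonzero complex realization. The quotients with $r>0$ vanish over $\bar F$, so both classes are detected by $h_1^2b^k$. Since $I^r/I^{r+1}\cong k^M_r$, multiplication by $\eta^2\beta^k$ identifies $W(F)/I^n$ with the quotient of $\Pi$ by Adams filtration $4k+2+n$. Under this identification $\mu'$ is a form of odd rank, which is a unit.

The map $\psi^3$ preserves Adams filtration and fixes $\mu'$. It multiplies $\eta^2\beta^k$ by $9^k$, because $h\eta=0$. So $9^k-1\in I^n$ for all $n$, and therefore $9^k-1=0$ in $W(F)$. Finally, $9^k-1$ and $8k$ have the same $2$-adic valuation.
\end{proof}

\section{Motivic Mahowald invariants of $\eta^i$ and $2^i$}

\subsection{Motivic Mahowald invariant of $\eta^i$}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Write $D=D(i)$. We first show that $\ee^i\iota=0$ in $\pi^i_{i,i}Z_{D-1}$. If $i\not\equiv2\bmod4$, then $D-1$ is even and less than $N(i)$, so Lemma \ref{vanZ} applies.

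Let $i=4k+2$, so that $D-1=8k+1$. The class $\ee^{i-1}\iota$ vanishes in $Z_{8k}$. In $Z_{8k+2}$ it therefore lifts to the bottom two cells. These are joined by $Sq^2$, so the attaching map is $\eta$ times a form of odd rank. The projection $y'$ of the lift to the upper cell thus satisfies $\ee y'=0$. In $Z_{8k+1}$ the class $\ee^{i-1}\iota$ is the image of $y'$, so $\ee^i\iota=0$ there.

The map $Z_{D-1}\to X_{2D-1}$ now gives $\ee^i\iota_{2D-1}=0$. Hence $\ee^i\iota_{2D}$ lifts to a class $y\in\pi^i_{i+2D,i+D}S$ on the bottom cell.

It remains to see that $\eta^i\iota_{2D}\neq0$. The cobar complex of $X_{2D}$ vanishes in negative Chow degree. In Chow degree zero it is the cobar complex of the $P_*$-comodule $\bar Z_D$. So $h_1^i\iota_{2D}$ corresponds to $h_0^i\iota$ in the classical $\Ext$ of $\Sigma RP^\infty_{-D-1}$.

That $\Ext$ vanishes in stem $0$ above filtration $i$. For even $D$ this is (A1). For odd $D$ it is (A1) for $\Sigma RP^\infty_{-D}$ together with (A2) for the bottom cell. Since $2^i\iota\neq0$ by \cite[Theorem 2.17]{MR}, we get $h_0^i\iota\neq0$. Thus $\ee^i\iota_{2D}\neq0$.

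For $f<i$, the kernel of $\lambda\colon\pi^{f+1}_{i,i}X_{2D}\to\pi^f_{i,i}X_{2D}$ comes from Chow degree $f-i<0$, so it is zero. Hence $\eta^i\iota_{2D}\neq0$, and $y$ represents an element of $M(\eta^i)$. The image of $y$ in $\Ext(S)$ is nonzero and has Chow degree zero. It is therefore the double of the class in (A2).
\end{proof}

\subsection{Motivic Mahowald invariant of $2^i$}

\begin{prop}\label{lower}
We have $\hh\iota_0=0$. For all $m\geq0$ we have $\hh^{2m+2}\iota_{4m+1}=0$ and $\hh^{2m+3}\iota_{4m+2}=0$.
\end{prop}

\begin{proof}
By \eqref{fibers}, the bottom cell of $X_{2n}$ is killed by $\hh$. This gives the first claim, and it deduces the third from the second.

Let $X=X_{4m+1}$. The comodule $\bar X$ is an extension of $\Sigma^{1,0}\bar U_{2m+1}$ by $\bar Z_{2m}$. Both are filtered by suspensions of $\overline{C\eta}$, and both start in coweight $-2m$. Lemma \ref{van}(1) then gives $\pi^f_{1,0}(X\wedge V)=0$ for $f\geq2m+2$. By (F3), $\hh$ is injective on $\pi^f_{0,0}X$ for these $f$.

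On the other hand, $\iota_{4m+1}$ is killed by a power of $\hh$. Indeed it comes from $X_{4m+2}$, which in coweights at most $0$ is a finite extension of suspensions of $V$, and $\hh^2$ acts as zero on $\pi^*_{**}V$. So $\hh^{2m+2}\iota_{4m+1}=0$.
\end{proof}

Let $p$ denote the projection of $C\eta$ to its top cell. It induces a map $p\colon\pi^a_{2a,a}Y\to\pi^a_{2a-2,a-1}V$, and $p(v_1^a)$ is the obstruction to lifting $v_1^a$ to $V$.

\begin{prop}\label{formula}
Let $a\geq3$. If $\hh^a\iota_{2a-2}\neq0$, then it is the image of $p(v_1^a)$ under the inclusion $\Sigma^{2-2a,1-a}V\to X_{2a-2}$.
\end{prop}

\begin{proof}
Since $\ee\hh=0$, we have $\hh^a\iota_{2a-2}=p(y)$ for some $y\in\pi^a_{2,1}(X_{2a-2}\wedge C\eta)$. The spectrum $X_{2a-4}\wedge C\eta$ is filtered by suspensions of $Y$ starting in coweight $2-a$. So $\pi^a_{2,1}(X_{2a-4}\wedge C\eta)=0$ by Lemma \ref{van}(1). By \eqref{fibers}, $y$ comes from $\pi^a_{2a,a}Y$. Now apply Lemma \ref{van}(2).
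\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Complex realization and \cite[Theorem 2.17]{MR} show that $h^i$ has depth at most $D(i)$. Since $2^i=h^i+(-\rho\eta)^i$ and $\eta^i\iota_{D(i)}=0$, we have $M(2^i)=M(h^i)$.

We claim that $\hh^i\iota_{D(i)-1}=0$ outside case (3). For $i=1$ and for $i\equiv2,3\bmod4$ this is Proposition \ref{lower}. Otherwise $i\in\{4k,4k+1\}$ with $k\geq1$ and $8k=0$ in $W(F)$, and $D(i)-1=2i-2$. Then $p$ vanishes on $\pi^i_{2i,i}Y$ by Proposition \ref{exist}, and the claim follows from Proposition \ref{formula}.

So $h^i$ has depth $D(i)$, and $M(h^i)$ contains a class of Adams filtration at least $i$. Its realization lies in $M^{cl}(2^i)$, so it is nonzero. By (A2) it is $\zeta_i$. This proves (2).

Now suppose $8k\neq0$ in $W(F)$. Then $k\geq1$, and $F$ has characteristic zero. Proposition \ref{lower} with $m=2k-1$ gives $h^{4k}\iota_{8k-3}=0$ and $h^{4k+1}\iota_{8k-2}=0$.

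Suppose that $h^{4k+1}\iota_{8k-1}=0$. By \eqref{fibers}, $h^{4k+1}\iota_{8k+1}$ lifts to a pair
\[
(\mu,y)\in\pi_{8k+1,4k+1}S\oplus\pi_{8k,4k}S .
\]
The class $2^{4k+1}\iota$ is nonzero in $ko_0(\Sigma RP^\infty_{-8k-2})$ by \cite[Theorem 2.16]{MR}. The realization of $y$ is torsion, so it is zero in $\pi_{8k}ko$. Hence the realization of $\mu$ is nonzero in $\pi_{8k+1}ko$. This contradicts Proposition \ref{obstruct}, so $h^{4k+1}$ has depth $8k-1$.

Suppose next that $h^{4k}\iota_{8k-2}=0$. Then $h^{4k}\iota_{8k}$ lifts to $\Sigma^{-8k,-4k}V$. The projection of this lift to the top cell is killed by $h$, and it maps to $h^{4k}\iota_{8k-1}$. So $h^{4k+1}\iota_{8k-1}=0$, which we have just excluded. Thus $h^{4k}$ has depth $8k-2$.

Proposition \ref{formula} now applies with $a=4k$ and $a=4k+1$. The coset $M(h^{4k})$ consists of the classes on the bottom cell of $X_{8k-2}$ with the same image as $p(v_1^{4k})$. The coset $M(h^{4k+1})$ contains the projection of $p(v_1^{4k+1})$ to the top cell of $V$.
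\end{proof}

Combining Theorem \ref{main}(2) with Proposition \ref{obstruct} gives the following.

\begin{cor}
Adams' element $\zeta_{4k+1}=\mu_{8k+1}$ is the complex realization of a class in $\pi_{8k+1,4k+1}S$ over $F$ if and only if $8k=0$ in $W(F)$.
\end{cor}

\section{Motivic Mahowald invariants of quadratic forms}

Theorem \ref{forms} follows from the next proposition.

\begin{prop}\label{detect}
Let $j\geq1$, and let $\alpha\in K^{MW}_*(F)$ be congruent modulo $h$ to $x\eta^j$, where $\bar x\neq0$. Then $\alpha\iota_{2D(j)}\neq0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{forms}]
By Theorem \ref{main}, both terms of \eqref{shape} vanish on $\iota_d$ for $d$ below the stated minimum. Suppose the depth of $h^i$ is less than $2D(j)$. At that depth $\alpha\iota_d=uh^i\iota_d\neq0$. Otherwise the minimum is $2D(j)$, and Proposition \ref{detect} applies. The statement about $M(\alpha)$ follows by adding lifts.
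\end{proof}

The Chow degree argument of Section 5 does not prove Proposition \ref{detect}, because $\bar x$ may have positive Chow degree. We will instead detect $\alpha\iota$ in a theory with a sparse spectral sequence. By \S\ref{back} we may assume that $F$ has characteristic zero.

\subsection{An isotropic ring spectrum}
From now on we work over $F'=F(t_1,t_2,\dots)$. Let $\sigma_m$ be the symbol $\{t_1,\dots,t_m\}$, and let $\mathcal Q_m$ be its Pfister quadric. Let $R_m$ be the cofiber of $\Sigma^\infty_+\check C(\mathcal Q_m)\to S$, where $\check C$ denotes the \v Cech nerve. This is an idempotent commutative ring spectrum, and the inclusions $\mathcal Q_m\subset\mathcal Q_{m+1}$ give maps $R_m\to R_{m+1}$. Put
\[
R=\colim R_m,\qquad\kappa_m=k^M_*(F')/\operatorname{Ann}(\sigma_m),\qquad\kappa=\colim\kappa_m .
\]
Taking residues at the $t_i$ shows that $k^M_*(F)\to\kappa$ is injective. The form $h$ is the trace transfer of $\langle\sqrt{t_1}\rangle$ from $\mathcal Q_1=\operatorname{Spec}F'(\sqrt{t_1})$, and $R\wedge\mathcal Q_{1+}=0$. Hence $h$ is zero in $R$.

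We need the following part of a theorem of Vishik.

\begin{thm}[{\cite[Theorem 3.5]{Vis}}]
In coweights less than $2^{m-1}$, $H_{**}R_m$ is a free $\kappa_m$-module on classes $r_J$ of coweight $\sum_{i\in J}2^i$, where $J\subset\{0,\dots,m-2\}$ and $r_\emptyset=1$. The Milnor operations act by $Q_ir_J=r_{J\setminus i}$ if $i\in J$, and by zero otherwise.
\end{thm}

Put $B=BPGL\wedge R$. The next lemma is analogous to computations of Tanania \cite{Tan1,Tan2}.

\begin{lem}
We have $\pi_{**}B=\kappa$, concentrated in coweight zero.
\end{lem}

\begin{proof}
Projection to coweight zero induces a comodule map from $H_{**}R_m$ to the cofree comodule on $\kappa_m$ over $A_*/(\xi_1,\xi_2,\dots)$. By Vishik's theorem it is an isomorphism in coweights less than $2^{m-1}$. So $H_{**}R$ is cofree on $\kappa$.

Since $H^{**}BPGL=A//E(Q_0,Q_1,\dots)$, the Adams $E_2$-page of $B$ is $\kappa$, concentrated in filtration zero. The spectrum $B$ is connective, and $\eta$ and $2$ are zero in it, so it is already complete.
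\end{proof}

The map $BP_*\to\kappa$ factors through $\FF$. Hence $\pi_{**}(B\wedge_RB)=\kappa\otimes P_*$, and the operations in the $B$-cohomology of $R$-modules form the algebra $\kappa\otimes A_{cl}$. Here coweight is the classical degree. For $C=S,\ Z_n,\ U_n$ we have $B_{**}C=\kappa\otimes H_*C_\RR$, where
\[
C_\RR=S^0,\quad \Sigma RP^\infty_{-n-1},\quad RP^\infty_{-n}
\]
respectively. The $B$-based Adams spectral sequence of $R\wedge C$ therefore has $E_2$-page $\kappa\otimes\Ext_{A_{cl}}(H^*C_\RR,\FF)$. In it, $\eta$ is detected by $h_0$ and $x$ by $\bar x$.

\subsection{An analog of $ko$}
In the rest of the paper, $A(1)$ is the classical subalgebra of $A_{cl}$. We use three classical computations.

\smallskip\noindent(K1) $\Ext_{A_{cl}}(A_{cl}//A(1),A_{cl}//A(1))$ vanishes in stem $-2$ in positive filtration.

\smallskip\noindent(K2) If $n\geq1$ and $4\nmid n$, then $\Ext_{A(1)}(H^*RP^\infty_{-n},\FF)$ vanishes in stem $0$.

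\smallskip\noindent(K3) If $n=N(j)$, then $h_0^j\iota\neq0$ in $\Ext_{A(1)}(H^*\Sigma RP^\infty_{-n-1},\FF)$.

\smallskip
The last two are part of the computation of $ko_*RP^\infty_m$ in \cite{Dav,DM}.

For (K1), the group in question is $\Ext_{A(1)}(\FF,A_{cl}//A(1))$. Let $\mathfrak a$ be the augmentation ideal of $A(1)$, and let $\mathsf J$ be the joker, centered in degree zero. Adams and Priddy \cite{APr} show that, modulo free modules, $A_{cl}//A(1)$ is a sum of modules of the forms $\Sigma^{8l}(\Sigma^{-1}\mathfrak a)^{\otimes r}$ and $\Sigma^{8l+4}(\Sigma^{-1}\mathfrak a)^{\otimes r}\otimes\mathsf J$. Tensoring with $\Sigma^{-1}\mathfrak a$ does not change stems in Tate $\Ext$. Modulo $8$, the Tate $\Ext$ of $\FF$ lies in stems $0,1,2,3,4,7$, and that of $\mathsf J$ lies in stems $0,3,4,5,6,7$. These omit $6$ and $2$ respectively, which gives (K1).

Let $\Phi_\bullet\to\Omega^0=\kappa\otimes A_{cl}//A(1)$ be obtained from a minimal free resolution, with syzygies $\Omega^{m+1}=\ker(\Phi_m\to\Omega^m)$. Let $B_m$ be the wedge of suspensions of $B$ with $B^{**}B_m=\Phi_m$. It has finitely many summands in each coweight, so it is also their product. The following is Toda's realization argument \cite{Tod}, carried out in $R$-modules.

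\begin{lem}
There is a tower $\cdots\to E_1\to E_0$ of $R$-modules under $R$, with layers $\Sigma^{-m,0}B_m$, whose connecting maps induce the differentials of $\Phi_\bullet$.
\end{lem}

\begin{proof}
Put $E_0=B_0$, with the map from $R$ given by the unit. Suppose that $E_{m-1}$ is constructed, together with an injection $\Sigma^{1-m,0}\Omega^m\to B^{**}E_{m-1}$ with cokernel $\Omega^0$. Composing with $\Phi_m\to\Omega^m$ defines a map $E_{m-1}\to\Sigma^{1-m,0}B_m$. Let $E_m$ be its fiber. There is an exact sequence
\[
0\to\Omega^0\to B^{**}E_m\to\Sigma^{-m,0}\Omega^{m+1}\to0 .
\]
Its class lies in $\Ext^{m+2}(\Omega^0,\Omega^0)$ in coweight $-2$, which is zero by (K1). A splitting continues the induction.

The generators of $\Phi_m$ have coweight at least $m$. So $\pi_{0,0}\Sigma^{1-m,0}B_m=0$, and the map from $R$ lifts to $E_m$.
\end{proof}

Define $E_{**}C=\pi_{**}\lim_m(E_m\wedge C)$. This is exact in $C$. It receives a natural map from $\pi_{**}C$, because each $E_m\wedge C$ is complete. For $C=S,Z_n,U_n$ the tower gives a spectral sequence
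\begin{equation}\label{wko}
\kappa\otimes\Ext_{A(1)}(H^*C_\RR,\FF)\Rightarrow E_{**}C,
\end{equation}
in which coweight is the classical stem. As in (F2), $E_{**}C$ vanishes in any coweight in which the $E_2$-page does.

The layers of the tower are $B$-modules, so the usual comparison of Adams towers applies. It makes \eqref{wko} a module over the $B$-based Adams spectral sequence of $R$. It also gives a map to \eqref{wko} from the $B$-based Adams spectral sequence of $R\wedge C$, which on $E_2$ is restriction to $A(1)$.

\begin{lem}\label{moore}
If $n>0$ and $4\mid n$, then $\pi_{**}V\to E_{**}V$ is zero in coweight $n$.
\end{lem}

\begin{proof}
Consider \eqref{wko} for $C=S$. It vanishes in coweight $n-1$. Multiplication by $h_0$ is injective in coweight $n$ and zero in coweight $n+1$. So no differential enters or leaves coweight $n$. The filtration on $E_{**}S$ in that coweight is therefore Hausdorff, and $\eta$ acts injectively on it. Since $h=0$ in $R$, the groups $E_{**}V$ and $E_{**}S$ agree in coweight $n$.

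The map factors through $\pi_{**}(\hat R\wedge V)$, where $\hat R$ is the $B$-nilpotent completion of $R$. In the positive coweights $n$ and $n-1$, the $B$-based Adams $E_2$-page of $R$ vanishes in high filtration, by the classical vanishing line. So in coweight $n$ the group $\pi_{**}(\hat R\wedge V)$ is killed by a power of $\eta$. Hence the map is zero.
\end{proof}

\subsection{Detection}

\begin{proof}[Proof of Proposition \ref{detect}]
Put $n=N(j)$. Since $h=0$ in $R$, the class $\alpha\iota\in E_{**}Z_n$ equals $x\eta^j\iota$. It is represented in \eqref{wko} by $\bar x\otimes h_0^j\iota$, which is nonzero by (K3). As $4\nmid n+1$, (K2) shows that the $E_2$-page for $Z_n$ vanishes in coweight $1$. So this class is not a boundary, and $\alpha\iota\neq0$ in $E_{**}Z_n$.

Next we show that $\phi\colon E_{**}U_n\to E_{**}Z_n$ is zero in coweight $0$. If $4\nmid n$, the source vanishes by (K2). If $4\mid n$, then (K2) applies to $U_{n-1}$, so the source comes from the bottom cell. There $\phi$ is $h$, which is zero. It follows in both cases that $\alpha\iota_{2n}\neq0$ in $E_{**}X_{2n}$.

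If $j\equiv1,2\bmod4$, then $n=D(j)$ and we are done. Otherwise $4\mid n$ and $D(j)=n-1$. We then pass through the Moore spectrum, as Mahowald and Ravenel do for $2^i$. If $\alpha\iota_{2n-2}$ were zero, then $\alpha\iota_{2n}$ would lift by \eqref{fibers} to a class of coweight $n$ in $\pi_{**}V$. By Lemma \ref{moore} it would vanish in $E_{**}X_{2n}$, a contradiction.
\end{proof}

\end{document}
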